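# A short proof of the crossover source algebra equivalences for spin blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leabovich and Schaps, completing work of Kessar and of Kessar and Schaps, proved that the spin blocks at the two ends of a maximal string are source algebra equivalent, with a crossover between $\widetilde S_n$ and $\widetilde A_n$ when the parities of the cores differ. We give a short proof. All four equivalences come from one idempotent in the algebra generated by the last Jucys–Murphy elements and Coxeter generators. No information about the local structure of spin blocks is needed.

## 1. Introduction

Let $\mathcal O$ be a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ of characteristic $0$, and algebraically closed residue field $F$ of odd characteristic $p$. Let $\widetilde S_n$ be either double cover of $S_n$, with central involution $z$, and put
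$$T_n=\mathcal O\widetilde S_n\,(1-z)/2 .$$
This algebra is $\mathbb Z/2$-graded, with even part spanned by the image of $\widetilde A_n$. Subscripts $0$ and $1$ denote even and odd parts, and $\sigma$ is the automorphism that negates odd elements.

The *parity* of a strict partition $\lambda$ with $\ell(\lambda)$ parts is $|\lambda|-\ell(\lambda)$ modulo $2$. For a $p$-bar core $\rho$ and a weight $w$, let $B_{\rho^w}\subseteq T_{|\rho|+pw}$ be the corresponding block. Its even part $B'_{\rho^w}$ is the corresponding block of the double cover of the alternating group. For $w=0$ we let each symbol denote the sum of the one or two defect-zero blocks with that label. Theorem A is then trivial for any choice of these blocks.

**Theorem A** (Leabovich–Schaps [LS]). *Suppose that $\mu^w$ and $\nu^w$ are the ends of a maximal $i$-string in the block-reduced crystal graph.*

1. *If $\mu$ and $\nu$ have the same parity, then $B_{\nu^w}$ is source algebra equivalent to $B_{\mu^w}$, and $B'_{\nu^w}$ to $B'_{\mu^w}$.*
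2. *If their parities differ, then $B_{\nu^w}$ is source algebra equivalent to $B'_{\mu^w}$, and $B'_{\nu^w}$ to $B_{\mu^w}$.*

### Previous work

Equivalences of this kind originate with Scopes [Sc] for symmetric groups. Kessar [Ke] obtained them for double covers, and Kessar and Schaps [KS] discovered the crossovers.

The proof of Theorem A in [LS] first translates extremality into inequalities on $w$ and analyses the abacus case by case. For part 1 it uses Cabanes's local structure theory [Ca] to count idempotents in a Brauer quotient, and then applies a criterion of Hiss and Kessar [HK]. For part 2 it quotes the separate permutation-module argument of [KS]. This is the only complete proof that we know.

Brundan–Kleshchev [BK2] and Ebert–Lauda–Vera [ELV] have since constructed derived equivalences that also cover the interior of a string. They use quiver Hecke superalgebras and odd categorification. Their equivalences are over a field and are not statements about source algebras.

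### What is new

Our contribution is the proof. It replaces the abacus inequalities, the local structure theory, the Hiss–Kessar criterion and the permutation modules by a direct proof of one statement.

A string with one vertex needs no argument. So write
$$A=B_{\mu^w}\subseteq T_m,\qquad B=B_{\nu^w}\subseteq T_n,\qquad k=n-m\ge1 .$$
Let $\varepsilon=0$ if the parities of $\mu$ and $\nu$ agree, and $\varepsilon=1$ otherwise. If $\varepsilon=0$, put $\widehat A=A$. If $\varepsilon=1$, put $\widehat A=A\oplus A\theta$, where $\theta$ is odd, $\theta^2=1$ and $\theta a=\sigma(a)\theta$.

**Theorem B.** *Under the hypothesis of Theorem A, there is an even idempotent $f\in B$, commuting with $T_m$ and satisfying $BfB=B$, such that $a\mapsto af$ extends to an isomorphism of graded algebras $\widehat A\cong fBf$.*

We do not need $K$ to be a splitting field, so both theorems hold over the Witt vectors of $F$.

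The bijection in Lemma 2 is that of Scopes and Kessar, and Corollary 3 is in the spirit of Broué [Br]. Lemma 4 is a form of Kato's irreducibility theorem, whose spin version is due to Brundan and Kleshchev [BK1, Kl]. We prove it in full. Using Kato's theorem to split a power of induction is the idea behind divided power functors [BK1, CR].

## 2. The facts we quote

Characters are taken over $\overline K$. A node in column $s$ of an unshifted Young diagram has *residue* $j\in\{0,\dots,(p-1)/2\}$ if $s\equiv j+1$ or $s\equiv-j\pmod p$. A partition with $\gamma_j$ nodes of residue $j$ has *content* $\gamma=\sum_j\gamma_j\alpha_j$. Apart from general block theory, we use three classical facts.

**(F1) Blocks** ([Hu], [MY, Theorem 5]). An even strict partition of $n$ labels one irreducible spin character of $\widetilde S_n$, and an odd one labels a pair of associate characters. The characters in $B_{\rho^w}$ are those labelled by strict partitions with core $\rho$ and weight $w$. Two strict partitions have the same core and weight if and only if they have the same content.

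For $\lambda$ even, let $\zeta_\lambda$ be its character. For $\lambda$ odd, let $\zeta_\lambda$ be the sum of its two characters divided by $\sqrt2$. The $\zeta_\lambda$ form an orthonormal basis of the spin class functions vanishing outside $\widetilde A_n$. The regular $T_n$-module has character $\sum_\lambda\zeta_\lambda(1)\zeta_\lambda$. In this normalisation the ordinary branching rule has no parity cases.

**(F2) Branching** ([HH, Chapter 10]). The restriction of $\zeta_\lambda$ to $\widetilde S_{n-1}$ is $\sum_\kappa a_\kappa\zeta_\kappa$, summed over the strict partitions $\kappa$ obtained by removing one node. Here $a_\kappa=1$ if the node is in column $1$, and $a_\kappa=\sqrt2$ otherwise.

Since $\sqrt{-1}\in\mathcal O$, for either double cover $T_n$ has odd generators $t_1,\dots,t_{n-1}$ with
$$t_j^2=1,\qquad (t_jt_{j+1})^3=1,\qquad t_jt_l=-t_lt_j\quad(|j-l|>1).$$
The odd Jucys–Murphy elements are defined by $x_1=0$ and $x_{j+1}=t_j-t_jx_jt_j$. They satisfy
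$$
\begin{gathered}
t_jx_j+x_{j+1}t_j=1=x_jt_j+t_jx_{j+1},\\
t_jx_l=-x_lt_j\quad(l\ne j,j+1),\qquad x_jx_l=-x_lx_j\quad(j\ne l).
\end{gathered}\tag{1}
$$
The first line restates the definition. The next relation is clear for $l<j$, follows from the braid relation for $l=j+2$, and then holds for larger $l$ by induction. It implies the last relation.

**(F3) Eigenvalues** ([Na]; see [VS, §6]). The element $x_1^2+\dots+x_n^2$ acts on an irreducible $\overline KT_n$-module labelled by $\lambda$ as the sum, over the nodes of $\lambda$, of $\binom s2$, where $s$ is the column of the node.

### The hypothesis in terms of contents

An $i$-edge of the block-reduced crystal graph joins blocks of contents $\gamma$ and $\gamma+\alpha_i$. Conversely, any two such blocks are joined. Indeed, each block contains a vertex of the crystal. For a vertex of content $\gamma$, the number of $i$-conormal nodes minus the number of $i$-normal nodes is $\langle\Lambda_0-\gamma,\alpha_i^\vee\rangle$, by the weight axiom for this crystal [Kl, Chapter 22]. This number drops by $2$ from $\gamma$ to $\gamma+\alpha_i$. So it is positive at $\gamma$ or negative at $\gamma+\alpha_i$, and either case gives an edge.

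Thus the hypothesis of Theorem A gives:

> **(E)** $A$ and $B$ have contents $\gamma$ and $\gamma+k\alpha_i$, and no strict partition has content $\gamma-\alpha_i$ or $\gamma+(k+1)\alpha_i$.

## 3. The two ends of a string

Put
$$
(d,r)=\begin{cases}(k!,\ k!)&\text{if } i=0,\\[2pt] (2^{k/2}k!,\ 2^{\lfloor k/2\rfloor}k!)&\text{if } i\neq0.\end{cases}
$$

**Lemma 1.** *We have $\varepsilon=1$ if and only if $i\ne0$ and $k$ is odd. Hence $d^2=2^\varepsilon r^2$.*

*Proof.* A row has an odd number of $0$-nodes exactly when its length is prime to $p$. Removing a $p$-bar preserves the number of such rows modulo $2$, and a core has no other rows. So the number of parts of the core is congruent modulo $2$ to the number of $0$-nodes. Thus $\ell(\nu)-\ell(\mu)$ is congruent to $k$ if $i=0$, and is even otherwise. Finally, $|\nu|-|\mu|=k$. ∎

Let $X$ and $Y$ be the sets of strict partitions belonging to $A$ and $B$.

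**Lemma 2.** *There is a bijection $\kappa\mapsto\kappa^+$ from $X$ to $Y$ such that, for $\kappa\in X$ and $\lambda\in Y$,*
$$\langle\operatorname{Res}\zeta_\lambda,\zeta_\kappa\rangle=\begin{cases}d&\text{if }\lambda=\kappa^+,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Regard a strict partition as a set of beads on the positive integers. Join $s-1$ to $s$ whenever column $s\ge2$ has residue $i$, and call the connected components *segments*. If $i\neq0$, segments have at most two points. If $i=0$, those with more than one point are the sets $\{ap-1,ap,ap+1\}$ with $a\ge1$. Adding an $i$-node moves a bead one step right to a free place in its segment or, when $i=0$, creates a bead at $1$.

Define $\lambda^+$ and $\lambda^-$ by adding, respectively removing, $i$-nodes one at a time for as long as possible, keeping the partition strict. Thus the beads are pushed to the right, respectively left, end of each segment. When $i=0$, position $1$ is occupied in $\lambda^+$ and empty in $\lambda^-$.

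Define $g:\mathbb Z/p\to\mathbb Z$ as follows, with all unlisted values zero:

- if $i\neq0$, then $g(i)=g(-i-1)=1$ and $g(i+1)=g(-i)=-1$;
- if $i=0$, then $g(-1)=2$ and $g(1)=-2$.

We claim that
$$h(\lambda):=|\lambda^+|+|\lambda^-|-2|\lambda|=\delta_{i0}+\sum_{s\text{ a part of }\lambda}g(s).$$
When $i=0$, position $1$ contributes $-1$ to both sides if it is occupied, and $1$ if not. On every other segment $\lambda^+$ and $\lambda^-$ are mirror images. So a bead at $s$ contributes twice its signed distance to the midpoint of the segment, which is $g(s)$. This proves the claim.

The last sum telescopes into the sum, over all nodes, of $g(s)-g(s-1)$, where $s$ is the column of the node. Since $g$ is odd, this difference is invariant under $s\mapsto1-s$. It therefore depends only on the residue of the node, and it equals $-2$ for residue $i$. Hence $h$ has a constant value $h_0$ on $X$, and the value $h_0-2k$ on $Y$.

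By (E), each $\kappa\in X$ satisfies $\kappa^-=\kappa$ and $h_0=|\kappa^+|-|\kappa|\le k$. Likewise, each $\lambda\in Y$ satisfies $\lambda^+=\lambda$ and $2k-h_0=|\lambda|-|\lambda^-|\le k$. So $h_0=k$, and $\kappa\mapsto\kappa^+$ and $\lambda\mapsto\lambda^-$ are inverse bijections between $X$ and $Y$.

By (F2), the inner product in the lemma is a weighted count of chains of strict partitions from $\kappa$ to $\lambda$. Such a chain adds only $i$-nodes, so it exists only if $\lambda=\kappa^+$.

If $i\ne0$, the $k$ moves take place in different segments. There are $k!$ chains, each of weight $2^{k/2}$.

If $i=0$, one move creates the bead at $1$. The others form $(k-1)/2$ pairs, one for each three-point segment holding one or two beads, and the order within each pair is forced. There are $k!/2^{(k-1)/2}$ chains, each of weight $2^{(k-1)/2}$.

In both cases the total is $d$. ∎

Put $e=1_A1_B$. This is an even idempotent of $B$ that commutes with $T_m$.

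**Corollary 3.** *The left $A$-module $eBe$ is free of rank $d^2$, and $BeB=B$.*

*Proof.* The functors $I=Be\otimes_A-$ and $R=eB\otimes_B-$ are induction and restriction followed by block projection, so they preserve projective modules. By Lemma 2 and Frobenius reciprocity, they act on characters by $\zeta_\kappa\mapsto d\zeta_{\kappa^+}$ and $\zeta_{\kappa^+}\mapsto d\zeta_\kappa$.

Finitely generated projective modules over a group algebra over $\mathcal O$ are determined by their characters [Se, §16.1]. Therefore
$$eBe\cong RI(A)\cong A^{\oplus d^2},\qquad IR(B)\cong B^{\oplus d^2}.$$
As $R(B)$ is projective, the second isomorphism makes $B$ a summand of a sum of copies of $I(A)=Be$. Hence $BeB=B$. ∎

## 4. The algebra of the last $k$ letters

The elements $x_{m+1},\dots,x_n$ and $t_{m+1},\dots,t_{n-1}$ anticommute with the generators of $T_m$, so they commute with $e$. Let $H$ be the graded $\mathcal O$-subalgebra of $eBe$, with identity $e$, generated by
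$$\xi_j=x_{m+j}e\quad(1\le j\le k),\qquad \tau_j=t_{m+j}e\quad(1\le j<k).$$
These generators satisfy (1). Even elements of $H$ commute with $T_m$. Odd elements commute with its even part and anticommute with its odd part.

**Lemma 4.** *Every simple ungraded $H$-module $V$ has dimension $r$ over $F$. If $\varepsilon=1$, then $V$ is not isomorphic to its twist by $\sigma$.*

*Proof.* For a strict partition $\lambda$, let $e_\lambda$ be the central idempotent of $\overline KT_{|\lambda|}$ belonging to its one or two characters. By (F2), $e$ is the sum of the products $e_{\lambda^0}\cdots e_{\lambda^k}$ over the chains counted in Lemma 2. By (F3), $x_{m+j}^2$ acts on such a product as $\binom s2$ for a column $s$ of residue $i$. All these integers are congruent modulo $p$ to $q=i(i+1)/2$. So $\xi_j^2-q$ is nilpotent on $V$. Note that $q=0$ in $F$ only when $i=0$.

Define operators on $V$ by
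$$
(y_j,\eta_j)=\begin{cases}(\xi_j,\ 1)&\text{if }i=0,\\ (\xi_j^2-q,\ \xi_{j+1}-\xi_j)&\text{if }i\ne0,\end{cases}
$$
where $\eta_j$ is needed only for $j<k$. Each $y_j$ is nilpotent. It commutes up to sign with every $\xi_l$, and with $\tau_l$ for $l\ne j-1,j$. By (1),
$$y_{j+1}\tau_j=\pm\tau_jy_j+\eta_j.\tag{2}$$

The common kernel $N$ of the $y_j$ is therefore nonzero and stable under the $\xi_l$. Let $U\subseteq N$ be any nonzero subspace stable under the $\xi_l$. Each $\eta_j$ is invertible on $U$, since for $i\neq0$ its square is $2q$ there. We shall prove
$$\dim V=k!\,\dim U.\tag{3}$$

Let $W_j$ be the span of the images of $U$ under words in $\tau_1,\dots,\tau_{j-1}$, so that $W_1=U$. By (1), each $W_j$ is stable under all the $\xi_l$. Hence $W_k=V$. Words in $\tau_1,\dots,\tau_{k-1}$ take at most $k!$ values up to sign, so $\dim V\le k!\dim U$.

For the reverse inequality, note that $y_{j+1}W_j=0$ for $j<k$. We show by induction that
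$$U\subseteq y_j^{\,j-1}W_j\qquad(1\le j\le k).$$
The case $j=1$ is trivial. Suppose that $j<k$ and $v_0=y_j^{\,j-1}v\in U$ with $v\in W_j$. Applying (2) repeatedly and using $y_{j+1}W_j=0$ gives
$$y_{j+1}^{\,j}\tau_jv=\pm\tau_jy_j^{\,j}v\pm\eta_jy_j^{\,j-1}v=\pm\eta_jv_0 .$$
Since $\eta_jU=U$, this completes the induction.

The subspace $y_{j+1}^{\,j}W_{j+1}$ contains $U$ and is stable under $\tau_1,\dots,\tau_{j-1}$, so it contains $W_j$. Thus $W_j$ lies in the kernel of $y_{j+1}$ on each of the $j+1$ spaces
$$W_{j+1}\supseteq y_{j+1}W_{j+1}\supseteq\dots\supseteq y_{j+1}^{\,j}W_{j+1}.$$
By rank–nullity, $\dim W_{j+1}\ge(j+1)\dim W_j$. This proves (3).

Since (3) holds for every choice of $U$, the space $N$ is irreducible under the $\xi_l$. If $i=0$ they act on it as zero, so $\dim N=1$. If $i\ne0$ they anticommute and have square $q\ne0$. Then $N$ is a simple module for the Clifford algebra on $k$ generators, so $\dim N=2^{\lfloor k/2\rfloor}$. In both cases $\dim V=r$.

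If $\varepsilon=1$, then $i\neq0$ and $k$ is odd. The product $\xi_1\cdots\xi_k$ then commutes with each $\xi_l$, so it acts on $N$ as a nonzero scalar. Twisting by $\sigma$ preserves $N$ and negates this scalar. ∎

## 5. Proof of Theorem B

**The idempotent.** By Lemma 4, $H/J(H)$ is a product of copies of $M_r(F)$, and $\sigma$ permutes the factors. On a stable factor, $\sigma$ is conjugation by a matrix with scalar square. That matrix is diagonalisable, so $\sigma$ fixes an idempotent of rank one. In a pair of swapped factors, take any rank-one idempotent in one factor together with its image in the other. This gives an even idempotent $\bar f$ of rank one in every factor.

Lift $\bar f$ to an idempotent $f\in H_0$. The projective modules $H$ and $(Hf)^{\oplus r}$ have the same top, so they are isomorphic. Hence $e$ is a sum of $r$ orthogonal idempotents conjugate to $f$ in $H$. In particular, $e\in HfH$ and $eBe\cong M_r(fBf)$. Corollary 3 and Lemma 1 now give $BfB=B$ and
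$$\operatorname{rank}_{\mathcal O}fBf=\frac{d^2}{r^2}\operatorname{rank}_{\mathcal O}A=\operatorname{rank}_{\mathcal O}\widehat A.\tag{4}$$

If $\varepsilon=1$, no factor is stable, by Lemma 4. Changing the sign of $\bar f$ in one factor of each pair gives an odd element with square $\bar f$. Lift it to an odd element $v\in fHf$, and put $u=v(v^2)^{-1/2}$. The binomial series converges in $fHf$ because $v^2-f$ lies in the radical and $p$ is odd. Then $u$ is odd and $u^2=f$.

**The isomorphism.** The commutation rules between $H$ and $T_m$ give a homomorphism of graded algebras
$$\phi:\widehat A\to fBf,\qquad a\mapsto af,\qquad \theta\mapsto u\ \ (\text{if }\varepsilon=1).$$
By (4) and Nakayama's lemma, it suffices to show that $\phi$ is injective modulo $\pi$. We need only consider homogeneous elements.

Suppose that $a\in A$ is homogeneous and $af\in\pi B$. Then
$$ae\in aHfH=HafH\subseteq\pi B.$$
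So $a$ annihilates $eBe/\pi eBe$. By Corollary 3 this is a nonzero free $A/\pi A$-module, so $a\in\pi A$. This settles the case $\varepsilon=0$.

If $\varepsilon=1$, suppose that $a+a'\theta$ is homogeneous and $af+a'u\in\pi B$. As $a$ and $a'$ have opposite parities, conjugation by $u$ shows that $af-a'u\in\pi B$. Hence $af$ and $a'f$ lie in $\pi B$, and so $a,a'\in\pi A$. ∎

## 6. Proof of Theorem A

We recall some general block theory [Li, Chapter 6]. Let $P$ be a block of $\mathcal OG$ and let $D$ be a $p$-subgroup of $G$.

- $D$ lies in a defect group of $P$ if and only if $\operatorname{Br}_D(1_P)\ne0$.
- $D$ contains a defect group if and only if the bimodule $P$ is a summand of $P\otimes_{\mathcal OD}P$.
- If $D$ is a defect group, a source algebra of $P$ is an interior $D$-algebra $\iota P\iota$, where $\iota$ is a primitive idempotent of $P^D$ with $\operatorname{Br}_D(\iota)\neq0$.

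The following consequence is standard.

**Lemma 5.** *Let $P$ and $Q$ be blocks of $\mathcal OG$ and $\mathcal OG'$. Let $L$ be a common subgroup of $G$ and $G'$ whose index in $G$ is prime to $p$. Suppose that $c\in Q^L$ is an idempotent with $QcQ=Q$, and that $\psi:P\to cQc$ is an algebra isomorphism with $\psi(g1_P)=gc$ for all $g\in L$. Then $P$ and $Q$ have a common defect group and isomorphic source algebras.*

*Proof.* Choose a defect group $D\le L$ of $P$ and a source algebra $\iota P\iota$. Then $\iota'=\psi(\iota)$ is primitive in $Q^D$, and $\iota P\iota\cong\iota'Q\iota'$ as interior $D$-algebras. Their Brauer quotients at $D$ are therefore isomorphic. So $\operatorname{Br}_D(\iota')\ne0$, and $D$ lies in a defect group of $Q$.

On the other hand, $P$ is a summand of $P\otimes_{\mathcal OD}P$. Hence $Q\cong Qc\otimes_PcQ$ is a summand of $Qc\otimes_{\mathcal OD}cQ$, and therefore of $Q\otimes_{\mathcal OD}Q$. Thus $D$ is a defect group of $Q$, and $\iota'Q\iota'$ is a source algebra. ∎

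If $w=0$, all the source algebras in Theorem A are $\mathcal O$. So assume $w>0$, and take $f$ and $u$ from Section 5. Then $m\ge3$, so $t_1\in T_m$ is an odd involution commuting with $f$. It follows that $B_1fB_1=B_0t_1ft_1B_0=B_0fB_0$. Taking even parts in $BfB=B$ gives
$$B_0fB_0=B_0 .$$
We now apply Lemma 5 with $L=\widetilde A_m$.

**Equal parities.** By Theorem B, the map $a\mapsto af$ gives isomorphisms $A\cong fBf$ and $A_0\cong fB_0f$. So $A$ is source algebra equivalent to $B$, and $A_0$ to $B_0$. This is part 1.

**Different parities.** By Theorem B, $fBf=Af\oplus Au$, and so $fB_0f=A_0f\oplus A_1u$. The element $u$ commutes with $A_0$ and anticommutes with $A_1$. Hence
$$a_0+a_1\longmapsto a_0f+\sqrt{-1}\,a_1u$$
is an algebra isomorphism $A\cong fB_0f$. So $A$ is source algebra equivalent to $B_0$.

Finally, $c=(f+u)/2$ is an idempotent commuting with $\widetilde A_m$. Since $t_1ct_1=f-c$, we have $BcB=B$. Since $uc=c$ and $cA_1c=A_1(f-c)c=0$, we have $cBc=A_0c$. The map $a\mapsto ac$ is injective on $A_0$, because the even part of $ac$ is $af/2$. It is therefore an isomorphism $A_0\cong cBc$, and $A_0$ is source algebra equivalent to $B$. This proves part 2. ∎
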